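\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gt}{\mathfrak t}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Tay}{Tay}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Exact ramification of torsion crystalline modules]
{Exact ramification of torsion crystalline Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

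\begin{abstract}
Let $K$ be a $p$-adic field with absolute ramification index $e$, and let $H$
be a quotient of two lattices in a crystalline representation with Hodge--Tate
weights in $[0,a]$. For $ea\leqslant p-1$ we compute the fixed points in $H$ of
every ramification subgroup $\Gamma_K^{(v)}$, $v>0$, in terms of the Sen
operator. In particular, the Fontaine--Abrashkin estimate for
Fontaine--Laffaille modules is replaced by an exact formula. The condition
$ea\leqslant p-1$ is sharp. For arbitrary $e$ and $a$, and for semi-stable
representations, the formula holds above an explicit threshold logarithmic in $a$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p$ and let $K$ be a totally
ramified extension of $W(k)[1/p]$ of degree $e$, with different $\gD_K$. Write
$\Gamma_K=\Gal(\bar K/K)$, and normalise the valuation $v_K$ on the completion
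$\Cp$ of $\bar K$ by $v_K(p)=e$. The ramification subgroups $\Gamma_K^{(v)}$
carry the upper numbering of \cite{Se}. For a finite $\Gamma_K$-module $H$, let
$v(H)\geqslant0$ be the least number such that $\Gamma_K^{(v)}$ acts trivially
on $H$ for all $v>v(H)$.

Fix an integer $a\geqslant1$. Let $V$ be a semi-stable representation of
$\Gamma_K$ with Hodge--Tate weights in $[0,a]$, the cyclotomic character $\chi$
having weight $1$. Let $H=H_1/H_2$, where $H_1,H_2$ are $\Gamma_K$-stable
lattices in $V$ with $p^NH_1\subset H_2\subset H_1$. For crystalline $V$,
Fontaine's conjecture \cite{Fo3} reads
\begin{equation}\label{E0.1}
v(H)\leqslant e\bigl(N+a/(p-1)\bigr)-1 .
\end{equation}
Abrashkin \cite{Ab1,Ab2} proved it for $e=1$ and $a\leqslant p-2$. Estimates in
other ranges are due to Hattori \cite{Ha}, Caruso--Liu \cite{CL}, Caruso
\cite{Ca} and \v Coupek \cite{Co}. All these are upper bounds depending only on
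$K$, $N$ and $a$. For a given lattice $T$, Sen's theorem \cite{Sen1} determines
$v(T/p^N)$ up to a bounded error.

Here we compute $v(H)$ itself. Let $\Theta$ be the Sen operator on
$V\otimes\Cp$; it acts by $i$ on the Hodge--Tate component of weight $i$. For a
lattice $T$ and $y\in V\otimes\Cp$, let $v_T(y)$ be the minimal valuation $v_K$
of the coordinates of $y$ in a basis of $T$. Put
$$s(x)=-v_{H_2}(\Theta x)-v_K(\gD_K)-1\quad(x\in V),\qquad
s(H)=\max_{x\in H_1}s(x).$$
(A priori $s(H)$ depends on the pair $H_1,H_2$.) Our main result,
Theorem~\ref{TA}, states that
\begin{equation}\label{E0.2}
v(H)=\max\{0,s(H)\}\qquad\text{if $V$ is crystalline and $ea\leqslant p-1$.}
\end{equation}
It also gives the fixed points in $H$ of every $\Gamma_K^{(v)}$, $v>0$. The
number $s(H)$ is at most the right side of \eqref{E0.1} (Lemma \ref{L1.1}), so
the theorem of \cite{Ab2} is a consequence.

For any $K$ with $k=\bar k$, formula \eqref{E0.2} fails as soon as
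$ea\geqslant p$. What survives in general is Theorem \ref{TB}. Put
$$\ell(x)=\min_{m\in\Z_{\geqslant0}}\Bigl(m+\frac{x}{p^m(p-1)}\Bigr),\qquad
\kappa=7\ \text{ if $p>2$},\qquad \kappa=19\ \text{ if $p=2$}.$$
For all $K$, all $a$ and all semi-stable $V$ we prove that $v(H)=s(H)$ whenever
one of these numbers exceeds $e\ell(\kappa a)$. If $pH=0$ the threshold is
$e\ell(a)$, and this is optimal when $a$ is a power of $p$. For general $H$ the
constant $\kappa$ cannot be replaced by $1$; we do not know its best value.

The proof compares $v(H)$ with the pole order of the connection on the \'etale
$\varphi$-module of $H$. The idea of reading ramification from this connection
appears in Abrashkin's paper \cite{Ab3}, for modules on which wild inertia acts
through a Lie algebra whose $p$-fold products vanish (and, in mixed
characteristic, for $pH=0$). We use a bound on the height instead. As in
\cite{CL,Ca}, we pass to characteristic $p$ along a Kummer tower. We detect
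ramification by convergence on discs, following Abbes--Saito \cite{AS}, and
control convergence by Dwork's trick. The link between the Kummer tower and
$\Theta$ in Subsection \ref{S1.2} belongs to integral Sen theory, due to
Bhatt--Lurie, Min--Wang and Gao--Liu, see \cite{GL}. For formal groups, a
relation between periods and ramification of torsion points was studied in
\cite{IMZ}.

\section{Kisin modules and the connection}\label{S1}

\subsection{}
The numbers $v(H)$ and $s(H)$ depend only on the action of inertia, so we assume
from now on that $k=\bar k$.

Let $R=\varprojlim O_{\Cp}/p$, $A=W(R)$ and $\tA=W(\mathrm{Frac}\,R)$, with
Frobenius $\sigma$ and Fontaine's map $\theta:A\to O_{\Cp}$. Let
$\varepsilon\in R$ be a system of primitive $p$-power roots of unity. Choose a
uniformiser $\pi$ of $K$, with Eisenstein polynomial $E$, and a system of its
$p$-power roots, generating a field $K_\infty$. Denote by $u$ both the resulting
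element of $R$ and its Teichm\"uller lift, and normalise $v_R(u)=1$. Then
$\ker\theta=E(u)A$ and $R/u^e=O_{\Cp}/p$.

Put $\gS=W(k)[[u]]$ and $\cK=k((u))$. The ring $A$ is faithfully flat over $\gS$
modulo each power of $p$. By \cite{Wi}, $\Gamma_\cK=\Gal(\bar K/K_\infty)$. For
$\cK\subset\cL\subset\cK_{sep}$ let $O(\cL)\subset\tA$ be the Cohen ring of
$\cL$ which is unramified over the $p$-adic completion of $\gS[1/u]$.

There is a unit multiple $\gt\in A$ of $\sigma^{-1}([\varepsilon]-1)$ with
$\sigma\gt=E\gt$, cf.\ \cite{Li}. Put
$$\tau=\gt^a,\qquad b_0=v_R(\tau\bmod p)=v_K(\theta\tau)=ea/(p-1).$$

Let $H$ be a finite $\Z_p$-module and $f\in H\otimes\tA$. The \emph{pole order}
$\pol f$ is the least value of $v_R(y)$ such that $[y]f\in H\otimes A$, with
$\pol0=-\infty$. It does not change if $H$ is enlarged, and
$\pol\sigma f=p\pol f$.

\subsection{}\label{S1.2}
Let $T\subset V$ be a stable lattice of rank $n$. We write elements of $T$ as
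rows and elements of the dual $T^\vee$ as columns. By
\cite[1.3.15, 2.1.15]{Ki}, $T=\mathrm{Hom}_{\gS,\varphi}(\gM,A\cap O(\cK_{sep}))$
for a free Kisin module $\gM$ of $E$-height at most $a$. Thus
$\gM\subset T^\vee\otimes A$. A basis of $\gM$ forms the columns of a matrix
$X\in M_n(A)\cap GL_n(\tA)$ with $\sigma X=X\Phi$, where $\Phi$ and
$E^a\Phi^{-1}$ lie in $M_n(\gS)$. The equation
$\sigma(\tau X^{-1})=E^a\Phi^{-1}\cdot\tau X^{-1}$ excludes poles modulo every
power of $p$. Hence, as in \cite{Li},
\begin{equation}\label{E1.1}
\tau X^{-1}\in M_n(A).
\end{equation}

Suppose $V$ is crystalline. We use two known facts.
\smallskip

--- Every $g\in\Gamma_K$, acting diagonally on $T^\vee\otimes A$, sends $X$ to
$XC_g$ with $C_g\in1+u\gt M_n(A)$. This is due to Gee--Liu--Savitt, see
\cite[Theorem 2.1.12]{Ba}; for $p=2$ we choose $\pi$ as there.
\smallskip

--- By the construction of $\gM$ \cite[1.2, 2.1.5]{Ki}, the subspace
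$(\gM/E\gM)[1/p]$ of $V^\vee\otimes\Cp$ is
$\bigoplus_{i=0}^aE^{-i}\mathrm{gr}^iD_{dR}(V^\vee)$.
\smallskip

Let $\Lambda\in M_n(K)$ be the matrix of the operator acting by $i$ on the
$i$-th summand. Then
\begin{equation}\label{E1.2}
\Theta t=t\,\theta(X)\Lambda\theta(X)^{-1}\qquad(t\in T).
\end{equation}
Choose $g_0\in\Gamma_K$ with $g_0u=u[\varepsilon]$. Put
$z=\theta(g_0E/E)-1$ and $\eta=1+e/(p-1)$. Then $v_K(z)=\eta+v_K(\gD_K)$ and
\begin{equation}\label{E1.3}
\theta(C_{g_0})^{-1}=(1+z)^\Lambda .
\end{equation}

\begin{Lem}\label{L1.1}
If $V$ is crystalline, then $v_K(z\Lambda)\geqslant\eta$ and
$s(H)\leqslant eN+b_0-1$.
\end{Lem}

\begin{proof}
We have $v_K((1+z)^\Lambda-1)\geqslant\eta>e/(p-1)$. Taking logarithms gives the
first claim. The second follows from \eqref{E1.1} and \eqref{E1.2} with $T=H_2$.
\end{proof}

\subsection{}
Let $\cC$ be the class of finite $\Gamma_K$-quotients of the lattices $T^\vee$,
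for all semi-stable $V$ with weights in $[0,a]$. It is closed under direct sums
and subquotients, and it contains the Pontryagin duals of the modules
$H_1/H_2$. For $H\in\cC$ put
$$M=M(H)=(H\otimes O(\cK_{sep}))^{\Gamma_\cK},\qquad
M^+=M^+(H)=M\cap(H\otimes A).$$
The functor $M$ is exact and $M\otimes_{O(\cK)}\tA=H\otimes\tA$. Flatness and
\eqref{E1.1} give
\begin{equation}\label{E1.4}
\tau(H\otimes A)\subset M^+\otimes_\gS A\subset H\otimes A .
\end{equation}

The derivation $\nabla=u\,d/du$ and the operators $D_l=\binom\nabla l$ act on
$O(\cK_{sep})$, hence on $M$, and $\nabla\sigma=p\sigma\nabla$. Put
$$\Tay(f)=\sum_{l\geqslant0}D_l(f)Z^l=(1+Z)^\nabla f .$$
On $O(\cK_{sep})$ this is the ring homomorphism extending $u\mapsto u(1+Z)$.

By the Leibniz rule, $\nabla$ induces an $\gS$-linear map
$M^+\to H\otimes(\tA/A)$. Extend it linearly to a map $\bar\nabla$ on
$M^+\otimes_\gS A$, and put
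$$\Omega(h)=\bar\nabla(\tau h),\quad d(h)=\max\{0,\pol\Omega(h)\},\quad
c(H)=b_0+\max_{h\in H}d(h).$$
Since $\Omega$ is functorial, $c(H^n)=c(H)$, and $c$ does not increase on
passing to subquotients.

\begin{Lem}\label{L1.2}
$c(pH)=\max\{b_0,c(H)/p\}$.
\end{Lem}

\begin{proof}
From $\bar\nabla\sigma=p\sigma\bar\nabla$ we get
$E^a\Omega(h)=\sigma\Omega(ph)$. Write $E^a=u^{ea}+pf$ with $f\in\gS$. Then
$u^{ea}\Omega(h)=\sigma\Omega(ph)-f\Omega(ph)$, so
$\max\{0,d(h)-ea\}=p\,d(ph)$. Now use $ea=(p-1)b_0$.
\end{proof}

\section{Reformulation in characteristic $p$}\label{S2}

We write $x\sim_ty$, and say that $x$ and $y$ \emph{agree above $t$}, if
$\max\{x,t\}=\max\{y,t\}$.

\subsection{Review of ramification theory}\label{S2.1}
Let $v_p=v_K/e$. For a finite extension $L$ of $K$, with absolute ramification
index $e_L$ and uniformiser $\pi_L$, put $\delta_L=v_p(\pi_L\gD_L)\geqslant1$.
Define
$$\hat v_L(H)=v(H|_{\Gamma_L})/e_L+\delta_L,\qquad
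\hat s(H)=s(H)/e+\delta_K .$$
The number $\hat s(H)$ does not change when $K$ is replaced by $L$.

Let $L'/L$ be finite Galois, and let $\hat v_L(L')$ be the invariant of a
faithful $\Gal(L'/L)$-module. Beyond its last edge point, the Herbrand function
of $L'/L$ is $x\mapsto e_L(x/e_{L'}+\delta_{L'}-\delta_L)$, cf.\ \cite[IV]{Se}.
Therefore
\begin{equation}\label{E2.1}
\hat v_L(H)\sim_{\hat v_L(L')}\hat v_{L'}(H),\qquad
\delta_{L'}\leqslant\hat v_L(L').
\end{equation}
The inequality is strict if $L'/L$ is wild. If $L'/L$ is tame, then
$\delta_{L'}=\delta_L$ and $\hat v_{L'}=\hat v_L$.

The Herbrand function of $K_\infty/K$ is
$\varphi(b)=\min_{m\geqslant0}(me+b/p^m)$. So $\varphi(b_0)=e\ell(a)$, and
$\varphi(pb)=\varphi(b)+e$ for $b\geqslant b_0$. By \cite[3.3.6]{Wi},
$\Gamma_\cK^{(b)}=\Gamma_\cK\cap\Gamma_K^{(\varphi(b))}$. Let $b(H)$ be the
analogue of $v(H)$ for $\Gamma_\cK$, and put $v_\pi(H)=\varphi(b(H))$. If $v>0$
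is not a break of $K_\infty/K$, then
$\Gamma_K^{(v)}=\Gamma_K^{(v')}(\Gamma_\cK\cap\Gamma_K^{(v)})$ for some $v'>v$.
Hence $v_\pi(H)\leqslant v(H)$, and
\begin{equation}\label{E2.2}
v_\pi(H)=v(H)\quad\text{unless}\quad v(H)\in ep/(p-1)+e\Z_{\geqslant0}.
\end{equation}

Say that a series $\sum f_lZ^l$ \emph{converges at $r$} if
$lr-\pol f_l\to\infty$.

\begin{Lem}\label{L2.1}
Let $\cL/\cK$ be a finite Galois extension with last upper break
$b\geqslant0$, and let $r\in\Q_{>0}$.

{\rm a)} We have $b<r$ if and only if $\Tay(f)$ converges at $r$ for all
$f\in O(\cL)/p^N$.

{\rm b)} If $\cL$ is the splitting field of $H$, this is also equivalent to the
convergence at $r$ of all $\Tay(m)$, $m\in M(H)$.

{\rm c)} $\pol\nabla f\leqslant\pol f+b$ for $f\in\cL$.
\end{Lem}

\begin{proof}
Write $\cL=k((\varpi))$ and $u=P(\varpi)$. Then $\Tay(\varpi)=\varpi(1+t(Z))$,
where $t(Z)$ is inverse to $Z(t)=P(\varpi(1+t))/u-1$. By Weierstrass
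preparation, $Z(t)$ is a unit times $\prod_g(1+t-g\varpi/\varpi)$. So its Gauss
valuation on the disc $v_R(t)\geqslant x$ is
$\varphi_{\cL/\cK}([\cL:\cK]x)$. Let this equal $b$ at $x=x_0\geqslant0$. Then
$Z(t)$ maps the open disc $v_R(t)>x_0$ isomorphically onto $v_R(Z)>b$. This
gives convergence for $r>b$. It also gives c), because
$\nabla\varpi/\varpi=t'(0)$. If $b>0$, the map of the corresponding closed discs
reduces to a polynomial of degree $>1$ and so has no section. Thus $t(Z)$ does
not converge at $b$, and a) holds for $N=1$.

The elements of $\cL$ whose series converge at $r$ form a subfield
$\cL'\supset\cK$. Since $O(\cL')$ is \'etale over $O(\cK)$, all elements of
$O(\cL')/p^N$ have convergent series. By successive approximation modulo powers
of $p$, no other element of $O(\cL)/p^N$ does. This proves a). If all $\Tay(m)$
converge, then $M(H)\subset H\otimes O(\cL')$, so $\cL'=\cL$. This proves b).
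\end{proof}

\subsection{Statement of the main theorems}
Let $H=H_1/H_2$ be as in the Introduction.

\begin{Thm}\label{TA}
Suppose that $V$ is crystalline and $ea\leqslant p-1$. Then

{\rm a)} $v(H)=\max\{0,s(H)\}$;

{\rm b)} for $v>0$ and $x\in H_1$, the group $\Gamma_K^{(v)}$ fixes
$x\bmod H_2$ if and only if $v>s(x)$;

{\rm c)} if inertia acts non-trivially on $pH$, then $v(H)=v(pH)+e$.
\end{Thm}

\begin{Thm}\label{TB}
Let $V$ be semi-stable, with $e$ and $a$ arbitrary.

{\rm a)} If inertia acts trivially on $pH$, then $v(H)$ and $s(H)$ agree above
$e\ell(a)$.

{\rm b)} In general, $v(H)$ and $s(H)$ agree above $e\ell(\kappa a)$.
\end{Thm}

Both will be deduced from the following statement about the field $\cK$.

\begin{Thm}\label{TC}
Let $H\in\cC$.

{\rm a)} If $pH=0$, then $b(H)$ and $c(H)$ agree above $b_0$.

{\rm b)} If $b_0\in\Z$, then $b(H)$ and $c(H)$ agree above $\kappa(b_0+1)$.
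\end{Thm}

\section{Proof of Theorem \ref{TC}}\label{S3}

\subsection{A Frobenius equation}
Let $\cA$ be a finite $\Z_p$-algebra, not necessarily commutative. Let $\phi$
act on $(\cA\otimes\tA)[[S]]$ by $\sigma$ on $\tA$ and by $S\mapsto S^p$.

\begin{Lem}\label{L3.1}
Let $Y=\sum Y_lS^l$ and $B=\sum B_lS^l$ satisfy $Y_0=B_0=1$ and $\phi(Y)=YB$.
Let $d>d'$ with $d\in\Q$. Suppose that $\pol Y_l\leqslant ld$ for $l<p$ and
$\pol B_l\leqslant ld'$ for $l\geqslant p$. Then $Y$ and $Y^{-1}$ both converge
at $d$ if and only if $\pol Y_l<ld$ for $0<l<p$.
\end{Lem}

\begin{proof}
Multiplying $S$ by a Teichm\"uller element, we may assume $d=0$. Since
$B\equiv Y^{-1}\bmod S^p$, the series $B$ is integral and convergent. So
$Y^{-1}=B\phi(B)\phi^2(B)\cdots$ is integral, and so is $Y$. Denote by a bar the
reduction to $\cA\otimes W(k)$. Then $\bar B$ is a polynomial of degree $<p$.

If the strict inequalities hold, then $\bar B=1$, and the product converges to a
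unit in the ring of convergent series.

Conversely, let $Y^{\pm1}$ converge. Then $\bar Y^{\pm1}$ are polynomials, and
$p\deg\bar Y\leqslant\deg\bar Y+p-1$. So $\bar Y=1+\nu S$ with $\nu$ nilpotent.
The coefficient of $S^p$ gives $\sigma\nu=\pm\nu^p$. Hence $\sigma^n\nu=0$ for
large $n$, and $\nu=0$.
\end{proof}

\subsection{Modules killed by $p$}

\begin{Prop}\label{P3.2}
Let $X\in GL_n(\cK_{sep})$ satisfy $\pol X\leqslant0$,
$\pol X^{-1}\leqslant b_0$ and $\sigma X=X\Phi$ with $\Phi\in M_n(k[[u]])$. Let
$b$ be the last upper break of the extension generated by the entries of $X$.
Put $B=X\Tay(\Phi)\sigma(X)^{-1}=\sum B_lZ^l$ and $b_1=\max\{0,b_0-1\}$. Then
$$B_1=-\nabla(X)X^{-1},\qquad b\sim_{b_1}\pol B_1,\qquad
\pol B_l\leqslant l\max\{b,b_1\}.$$
\end{Prop}

\begin{proof}
The series $Y=\Tay(X)X^{-1}$ satisfies $\phi(Y)=YB$, with $S=Z$. So $B_1=-Y_1$.
Put $Q=\pol Y_1$ and $r=\max\{b,Q,b_1\}$. The identity
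$$(l+1)Y_{l+1}=\nabla Y_l-lY_l+Y_lY_1$$
and Lemma \ref{L2.1}c) give $\pol Y_l\leqslant Q+(l-1)r$ for $0<l<p$. Hence
$\pol B_l\leqslant lr$ for such $l$. Since $u^l$ divides $D_l\Phi$, we have
$\pol B_l\leqslant pb_0-l\leqslant lb_1$ for $l\geqslant p$.

If $r>b_1$, Lemmas \ref{L2.1} and \ref{L3.1} show that $b<r$ if and only if
$Q<r$. So $b=Q=r$.
\end{proof}

If $H\in\cC$ and $pH=0$, apply this to a $k[[u]]$-basis $X$ of $M^+$. The
hypotheses hold by \eqref{E1.4}, and $\Omega(h)=-\tau B_1h$. This proves
Theorem \ref{TC}a).

\subsection{A rough estimate}
From now on in this section $b_0\in\Z$. Put $\beta=b_0+1$ and
$\gamma=p\beta/(p-1)$.

Let $\cD_l$ be the $\Z_p$-span of $D_0,\dots,D_l$, that is, the module of
integer-valued polynomials in $\nabla$ of degree at most $l$. For such an
operator $D$, let $\|D\|_H\geqslant0$ be the least number with
$\pol Dm\leqslant\pol m+\|D\|_H$ for all $m\in M(H)$. Put
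$$n_l(H)=\max_{i\leqslant l}\|D_i\|_H,\qquad
\vartheta_i(H)=p\|p^iD_i\|_H,\qquad
\lambda_n=\max\{c(H)/p^n,\gamma\}.$$

\begin{Lem}\label{L3.3}
{\rm a)} $u^{b_0}M^+(pH)\subset pM^+$ and
$u^{pb_0}M^+\subset\gS\sigma(M^+)+pM^+$.

{\rm b)} $\|\nabla\|_{p^nH}\leqslant\lambda_n$ and
$\|p\nabla\|_{p^nH}\leqslant\lambda_n/p$.

{\rm c)} $\vartheta_i(H)\leqslant i(\lambda_0+\gamma)$.

{\rm d)} If $p>2$ and $i\geqslant2$, then
$\vartheta_i(H)\leqslant i\lambda_1+(i+p)\gamma$.
\end{Lem}

\begin{proof}
a) The quotients $M^+(pH)/pM^+$ and $M^+/(\gS\sigma(M^+)+pM^+)$ are killed by
$p$. After tensoring with $A$ they are killed by $\tau$ and $\sigma\tau$
respectively, by \eqref{E1.4}. Now use faithful flatness.

b) By Lemma \ref{L1.2} we may take $n=0$. From $\nabla\sigma=p\sigma\nabla$ we
get $\|p\nabla\|\leqslant\|\nabla\|/p$. Let $m\in M$ with
$-1<\pol m\leqslant0$. Write $m=[y]f$, where $v_R(y)=-\pol m$ and
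$f\in H\otimes A$. Then $\tau\bar\nabla m=[y]\bar\nabla(\tau f)$, so
$$\pol(\tau\nabla m)\leqslant\pol m+\max\{c(H)-b_0,1\}.$$
Multiplication by powers of $u$ extends this to all $m$. In particular
$\|\nabla\|$ is finite. As $\tau$ is congruent modulo $p$ to a Teichm\"uller
element of valuation $b_0$, we obtain
$\|\nabla\|\leqslant b_0+\max\{c(H)-b_0,\,1,\,\|\nabla\|/p\}$. This gives b).

c) Let $i\geqslant1$, $v=v_p(i!)$ and $j=i-v\geqslant1$. Up to a unit,
$p^iD_i=p^j\prod_{x=0}^{i-1}(\nabla-x)$. Apply first $j$ factors $p(\nabla-x)$.
The remaining $v$ factors then act on $M(pH)$, so
$\vartheta_i\leqslant j\lambda_0+vp\lambda_1$. Now use
$p\lambda_{n+1}\leqslant\lambda_n+(p-1)\gamma$ and $(p-1)v\leqslant i$.

d) Here $j\geqslant2$. Multiply by $p$, apply $j-1$ factors $p(\nabla-x)$ on
$M(pH)$, and then $v+1$ factors on $M(p^2H)$. This gives
$\vartheta_i\leqslant(j-1)\lambda_1+(v+1)p\lambda_2$, and we conclude as in c).
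\end{proof}

\begin{Prop}\label{P3.4}
$n_l(H)\leqslant l(\lambda_0+2\gamma)$ for all $l$.
\end{Prop}

\begin{proof}
Put $\mu_n=\lambda_0+\beta(p^{-1}+\dots+p^{-n})$. We first show by induction on
$n$ that
\begin{equation}\label{E3.1}
n_l(p^nH)\leqslant l\mu_n\qquad\text{for }l<p^{n+1}.
\end{equation}
The module $\cD_l$ is spanned by the products $\prod_jD_{p^j}^{l_j}$ with
$\sum l_jp^j\leqslant l$. So it suffices to bound $D_{p^n}$ on $M(p^nH)$. For
$n=0$ use Lemma \ref{L3.3}b). For $n>0$, Lemma \ref{L3.3}a) shows that every
$m\in M(p^nH)$ equals $pm'$ with $m'\in M(p^{n-1}H)$ and
$\pol m'\leqslant\pol m+\beta$. Moreover
$pD_{p^n}\in\Z_pD_{p^{n-1}}^p+\cD_{p^n-1}$. Thus
$\|D_{p^n}\|_{p^nH}\leqslant\beta+p^n\mu_{n-1}=p^n\mu_n$, which proves
\eqref{E3.1}.

Next, write $(1+Z)^p=1+Z^p+pF$ with $F\in Z\Z[Z]$. Then
$$(1+Z)^{p\nabla}=\sum_iF^ip^iD_i\,(1+Z^p)^{\nabla-i}.$$
So $D_l\sigma=\sigma\binom{p\nabla}l$ lies in
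$\sigma\sum_{pj+i\leqslant l}\cD_j\,p^iD_i$. The second inclusion of Lemma
\ref{L3.3}a) and the Leibniz rule now give, for $H'=p^nH$,
\begin{equation}\label{E3.2}
n_l(H')\leqslant p\beta+\max\Bigl\{n_l(pH'),\
\max_{pj+i\leqslant l}\bigl(p\,n_j(H')+\vartheta_i(H)\bigr)\Bigr\}.
\end{equation}

We claim that
$n_l(p^nH)\leqslant l(\lambda_0+\gamma)+\gamma\max\{0,\,l/p^n-1\}$. For
$l<p^{n+1}$ this follows from \eqref{E3.1}. For $l\geqslant p^{n+1}$ use
descending induction on $n$ and ascending induction on $l$. By \eqref{E3.2} and
Lemma \ref{L3.3}c),
$$n_l(p^nH)-l(\lambda_0+\gamma)\leqslant p\beta+p\gamma(l/p^{n+1}-1)
=\gamma(l/p^n-1).$$
The case $n=0$ is the proposition.
\end{proof}

\subsection{The end of the proof}
Let $\cA$ be the image of $\Z_p[\Gamma_K]$ in $\mathrm{End}\,H$, with $\Gamma_K$
acting by left multiplication. Each of $H$ and $\cA$ is a subquotient of a power
of the other, so we may assume $H=\cA$. Let $r$ be rational, with
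$r\geqslant c(H)$ and $r>\kappa\beta$, and put $d=r-b_0$. It suffices to prove
that
\begin{equation}\label{E3.3}
b(H)<r\iff c(H)<r .
\end{equation}

Put $r'=\max\{r/p,\gamma\}+2\gamma$ if $p>2$, and
$r'=\max\{r/2,2\gamma\}+4\gamma$ if $p=2$. Then
\begin{equation}\label{E3.4}
n_l(pH)\leqslant lr'\ \text{ for all }l,\qquad
\vartheta_i(H)\leqslant lr'\ \text{ for }l\geqslant\max\{i,p\}.
\end{equation}
The first inequality is Proposition \ref{P3.4} for $pH$. The second follows from
Lemma \ref{L3.3}b) if $i=1$, and from Lemma \ref{L3.3}d) if $i\geqslant2$ and
$p>2$. If $i\geqslant2$ and $p=2$, use $\vartheta_i(H)\leqslant2n_i(4H)$ and
Proposition \ref{P3.4}. The constant $\kappa$ is chosen so that $r>\kappa\beta$
implies $r>r'+(2-1/p)\beta$. Therefore
$$d':=r'+(ea+1)/p<d .$$

\emph{The series $Y$.} Let $\cJ$ be the $A[[Z]]$-span of $\Tay(M^+)$ in
$(\cA\otimes\tA)[[Z]]$. It is stable under right multiplication by $\cA$. It is
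the image of $M^+\otimes_{\gS}A[[Z]]$, where $u\mapsto u(1+Z)$. So, by the
injectivity in \eqref{E1.4}, an element of $\cJ$ with zero constant term lies in
$Z\cJ$. Choose $m_j\in M^+$ and $\alpha_j\in A$ with $\sum m_j\alpha_j=\tau$.
Put
$$Z=\tau S,\qquad y=\sum_j\Tay(m_j)\alpha_j,\qquad Y=y/\tau=\sum_lY_lS^l,$$
and let $\mathcal I=(\cA\otimes A)[[S]]$. If $f\in\cJ$, then
$\tau f-yf(0)\in Z\cJ$, that is, $f\in Yf(0)+S\cJ$. Iterating, we get
\begin{equation}\label{E3.5}
\cJ\subset Y\mathcal I .
\end{equation}

A power of $\tau$ is a Teichm\"uller element modulo $p^N$, where $p^NH=0$. So a
series converges at $r$ in $Z$ if and only if it converges at $d$ in $S$. If $Y$
converges at $d$, then $b(H)<r$ by \eqref{E3.5} and Lemma \ref{L2.1}.
Conversely, let $b(H)<r$. Then $Y$ converges. Write $1=\sum m_j'f_j$ with
$m_j'\in M^+$ and $f_j\in O(\cL)$, where $\cL$ is the splitting field of $H$.
Applying $\Tay$ and \eqref{E3.5}, we see that $Y^{-1}$ converges too.

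\emph{The first coefficients of $Y$.} We have
$(1+Z)\,dY/dS=\sum\Tay(\nabla m_j)\alpha_j$, and this lies in
$u^{-\lceil r\rceil}\cJ$ by Lemma \ref{L3.3}b). So
$dY/dS=Y\sum\omega_iS^i$, with $\omega_0=Y_1$ and all
$\pol\omega_i\leqslant r+1<2d$. The class of $Y_1$ is $\Omega(1)$, and
$\Omega(h)=\Omega(1)h$. Hence $\pol Y_1\leqslant d$, with strict inequality
exactly when $c(H)<r$. By induction, $\pol Y_l\leqslant ld$ for $0<l<p$, and all
these inequalities are strict exactly when $c(H)<r$.

\emph{The series $B=Y^{-1}\phi(Y)$.} Since $\sigma\tau-\tau^p\in p\tau A$, we
have $\phi(1+Z)=(1+Z)^p(1+pF)$ for some $F\in\tau SA[[S]]$. Consequently
$$\phi(\Tay m)=\sum_{i\geqslant0}F^i\,\Tay(\sigma(p^iD_im))\qquad(m\in M).$$
Thus $\phi(y)=\sum F^if_i$ with $f_i\in u^{-\lceil\vartheta_i\rceil}\cJ$. Here
$f_0$ has constant term $E^a\tau$, so $f_0\in E^ay+Z\cJ$. Dividing by $\tau$ and
using \eqref{E3.5}, we get
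$$E^a(B-1)\in\sum_{i\geqslant1}S^iu^{-\lceil\vartheta_i\rceil}\mathcal I .$$
By \eqref{E3.4}, $\pol(E^aB_l)\leqslant lr'+1$ for $l\geqslant p$.

On the other hand, $pY_l=\tau^{l-1}\sum D_l(pm_j)\alpha_j$ has pole order at most
$lr'$. Computing $B$ in the quotient ring $\cA/\cA[p]$, which is isomorphic to
$p\cA$ as a module, we get $\pol(pB_l)\leqslant lr'$. Since
$E^a\equiv u^{ea}\bmod p$, it follows that
$$\pol B_l\leqslant lr'+ea+1\leqslant ld'\qquad(l\geqslant p).$$
Lemma \ref{L3.1} now gives \eqref{E3.3}. Theorem \ref{TC} is proved.

\section{Proof of Theorem \ref{TB}}\label{S4}

By Lemma \ref{L1.2}, the invariant $c$ can be recovered from the modules
$H^{(n)}=p^{-n}H_1/H_2$ with $n$ large. So we only need to compare ramification
with $\Theta$ asymptotically.

\subsection{Kummer characters}
Let $L/K$ be a finite extension containing $\zeta=\zeta_{p^n}$. For
$\alpha\in L^*$ let $\chi_\alpha:\Gamma_L\to\Z/p^n$ be its Kummer character.
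Write $\alpha=f(\pi_L)$ with $f\in u^\Z W(k)[[u]]^*$, and put
$w(\alpha)=\pi_Lf'(\pi_L)/f(\pi_L)$. This defines a homomorphism
$L^*\to O_L/\pi_L\gD_L$. By the chain rule, passing to an extension $L'$
multiplies $w$ by an element of valuation $\delta_{L'}-\delta_L$. Starting from
the cyclotomic field, we get
\begin{equation}\label{E4.1}
v_p(w(\zeta))=\delta_L-n+1/(p-1)\geqslant0 .
\end{equation}

We use the theorem of Ax \cite{Ax}: if $y\in\Cp$ is $\Gamma_L$-invariant modulo
$p^m$, then $y\in L+p^{m-2}O_{\Cp}$. Part b) below is a computation in the
manner of \cite{Fo2}.

\begin{Lem}\label{L4.1}
{\rm a)} Let $e_Lt$ be the last upper break of $\chi_\alpha$. Then $t$ and
$t^*=n+1/(p-1)-v_p(w(\alpha))$ agree above $3$.

{\rm b)} There is $y\in\Cp$ such that, for all $g\in\Gamma_L$,
$$\chi_\alpha(g)-w(\alpha)\chi_{\pi_L}(g)\equiv(g-1)y\bmod p^{n-1}.$$

{\rm c)} Let $\omega\in L$ with $m\leqslant n+v_p(\omega)$. Suppose that
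$\omega\chi_{\pi_L}(g)\equiv(g-1)y\bmod p^m$ for some $y\in\Cp$ and all
$g\in\Gamma_L$. Then $v_p(\omega)\geqslant m-2$.
\end{Lem}

\begin{proof}
a) Let first $n=1$. Modulo $p$-th powers, $\alpha$ is $1$, or has valuation prime
to $p$, or is $1+y$ with $v_L(y)$ prime to $p$ and $0<v_p(y)<p/(p-1)$. Then $t$
is $0$, $p/(p-1)$ or $p/(p-1)-v_p(y)$ respectively. Since $p$-th powers change
$w$ by multiples of $p$, the numbers $t$ and $t^*$ agree above $1/(p-1)$.

In general, let $L'=L(\alpha_1)$ with $\alpha_1^{p^{n-1}}=\alpha$. Let $e_Lt'$ be
the last upper break of $L'/L$, and let $\Delta=\delta_{L'}-\delta_L\leqslant t'$.
Let $t_1,t_1^*$ be the numbers attached to $\alpha_1\in L'$ and $n=1$. By
\eqref{E2.1}, the chain rule and \eqref{E4.1},
$$t=\max\{t',t_1+\Delta\},\qquad t^*\sim_2t_1^*+\Delta .$$
If $t\leqslant p/(p-1)$, then $t_1^*+\Delta\leqslant t+1/(p-1)\leqslant3$. If
$t>p/(p-1)$, then $t=t'+1$ by the relation between consecutive breaks of a cyclic
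extension \cite[\S4]{Fo1}. In this case $\Delta<t'$, so $t_1>1$ and $t_1^*=t_1$.
This proves a).

b) Choose systems $\underline\alpha,\underline\pi_L$ of $p$-power roots. Then
$f([\underline\pi_L])/[\underline\alpha]\equiv1-y([\varepsilon]-1)$ modulo
$(\ker\theta)^2$, for some $y\in\Cp$ with $v_p(y)\geqslant-1/(p-1)$. Applying $g$
gives $\chi(g)gy-y\equiv\chi_\alpha(g)-w(\alpha)\chi_{\pi_L}(g)\bmod p^n$.

c) By Ax's theorem we may replace $y$, modulo $p^{m-2}$, by
$\sum_{0\leqslant i<p^n}y_i\pi_L^{i/p^n}$ with $y_i\in L$. Taking $g$ with
$\chi_{\pi_L}(g)=1$, we get
$\omega\equiv\sum_{i\geqslant1}y_i(\zeta^i-1)\pi_L^{i/p^n}$. The non-zero terms
here have distinct valuations.
\end{proof}

\begin{Prop}\label{P4.2}
$\hat v_K(H^{(2n)})-2n\to\hat s(H)$ in $[-\infty,\infty)$ as $n\to\infty$.
\end{Prop}

\begin{proof}
Replacing $H_1$ by a multiple, it suffices to treat the module generated by
$p^{-2n}x\bmod T$ for a fixed $x\in T=H_2$. Let $\rho$ be the action on $T$, and
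let $L$ be the field cut out by $T/p^n$ and $\mu_{p^n}$. Below, $C$ denotes
various constants independent of $n$. By Sen's theorem \cite{Sen1},
$\delta_L\leqslant\hat v_K(L)\leqslant n+C$.

By the definition of $\Theta$ \cite{Sen2}, there is an invertible matrix $U$ over
$\Cp$ such that, for $n$ large and $g\in\Gamma_L$,
$$g(U)U^{-1}=\rho(g)^{-1}\exp(\Theta\log\chi(g)),\qquad
g(\Theta)=\rho(g)^{-1}\Theta\rho(g).$$
By Ax's theorem, $U$ and $\Theta$ are congruent modulo $p^{n-C}$ to matrices
$U_L$ and $\Theta_L$ over $L$. As $\chi_\zeta=(\chi-1)/p^n$, we get
$$(g-1)(p^{-n}UU_L^{-1})\equiv\chi_\zeta(g)\Theta_L-p^{-n}(\rho(g)-1)
\bmod p^{n-C}.$$
The coordinates of $p^{-n}(\rho(g)-1)x\bmod p^n$ are characters
$\chi_{\alpha_j}$ of $\Gamma_L$. Let $y_j$ be the coordinates of $\Theta_Lx$.
Parts b) and c) of Lemma \ref{L4.1} give
$w(\alpha_j)\equiv y_jw(\zeta)\bmod p^{n-C}$. By part a) and \eqref{E4.1},
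$\hat v_L(\chi_{\alpha_j})$ and $2n-v_p(y_j)$ agree above $n+C$. By
\eqref{E2.1}, the invariant $\hat v_K$ of our module therefore agrees with
$2n-v_T(\Theta x)/e$ above $n+C$.
\end{proof}

\subsection{The end of the proof}

\begin{Lem}\label{L4.3}
Suppose $\Gamma_K$ acts trivially on $pH$. Then there is a quotient $H'$ of
stable lattices in some $V\oplus\Q_p^n$ with $pH'=0$, $v(H')=v(H)$ and
$s(H')=s(H)$.
\end{Lem}

\begin{proof}
Let $x_i$ be a basis of $H_1$ and $e_i$ a basis of $\Q_p^n$. Put
$x_i'=(x_i,e_i)$. Take $H_1'=(H_1\cap p^{-1}H_2)\oplus\bigoplus\Z_px_i'$ and
$H_2'=H_2\oplus\bigoplus p\Z_px_i'$.
\end{proof}

So in part a) of Theorem \ref{TB} we may assume $pH=0$.

Suppose first that $b_0\in\Z$. Let $c_n$ be the invariant $c$ of the dual of
$H^{(n)}$. By Lemma \ref{L1.2},
$\varphi(c_n)=\max\{e\ell(a),\varphi(c_{n+1})-e\}$. So $\varphi(c_n)-ne$
decreases to a limit $s_\pi\geqslant-\infty$, and
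$\varphi(c_0)=\max\{e\ell(a),s_\pi\}$. By Theorem \ref{TC},
$s_\pi=\lim(v_\pi(H^{(n)})-ne)$ and
\begin{equation}\label{E4.2}
v_\pi(H)\sim_ts_\pi,
\end{equation}
where $t=e\ell(a)$ in case a) and $t=e\ell(\kappa a(1+1/b_0))$ in case b).

It remains to avoid the exceptional values in \eqref{E2.2}. For arbitrary $K$,
choose a tame extension $K'$ whose absolute ramification index $e'$ is divisible
by $p-1$. Choose also a cyclic extension $K''/K'$ of degree $p$ with break $1$.
Let $\hat v',\hat s'$ and $\hat v'',\hat s''$ be the numbers $v_\pi,s_\pi$ for
these two fields, normalised as in Subsection \ref{S2.1}.

We have $0<\delta_{K''}-\delta_{K'}<1/e'$, so the two normalised sets of
exceptional values are disjoint. Hence $\hat v_K$ and
$\max\{\hat v',\hat v''\}$ agree above $\delta_K+1/e'$, on every module. Applied
to the $H^{(2n)}$, this gives $\hat s(H)=\max\{\hat s',\hat s''\}$ by Proposition
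\ref{P4.2}. Now \eqref{E4.2} shows that $\hat v_K(H)$ and $\hat s(H)$ agree above
$$\delta_K+1/e'+\ell(a),\qquad\text{respectively}\qquad
\delta_K+1/e'+\ell\bigl(\kappa a+\kappa(p-1)/e'\bigr).$$
Letting $e'\to\infty$, we obtain Theorem \ref{TB}.

\section{Proof of Theorem \ref{TA}}\label{S5}

Now $V$ is crystalline, $b_0\leqslant1$ and $\ell(a)\leqslant1$. By Lemma
\ref{L1.1}, $s(x)\leqslant0$ for $x\in H_2$. Also $s(gx)=s(x)$ for
$g\in\Gamma_K$. So b) follows from a) applied to the module generated by $x$. We
prove a) and c) by induction on $N$.

\subsection{The case $pH=0$}\label{S5.1}
By Lemma \ref{L1.1} and Theorem \ref{TB}, $v(H)\leqslant e$. So $v(H)=b(H)$ by
\eqref{E2.2}. Use the notation of Subsection \ref{S1.2} with $T=H_2$, and put
$T'=pH_1\subset T$. Write $C_{g_0}^{-1}=1+u\gt G$. Consider the rows
$tXGX^{-1}$, $t\in T'$. Let $\nu_0$ be their minimal valuation when $X$ and $G$
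are reduced modulo $E$, and $\nu_p$ their minimal valuation when $X$ and $G$ are
reduced modulo $p$.

Over both $O_{\Cp}$ and $R$, the row span of $X$ contains all rows of valuation
at least $b_0$, by \eqref{E1.1}. So for an integral row $y$ and
$r\leqslant e-b_0$, whether $yX^{-1}$ has valuation at least $r$ can be tested
over $O_{\Cp}/p=R/u^e$. Hence
\begin{equation}\label{E5.1}
\min\{\nu_0,e-1\}=\min\{\nu_p,e-1\}.
\end{equation}

\emph{Reduction modulo $E$.} The eigenvalues of $\Lambda$ are integers in
$[0,a]$, so
$$(1+z)^\Lambda-1=z\Lambda P(\Lambda),\qquad
P(\Lambda)=\sum_{l=0}^{a-1}\binom{\Lambda-1}l\frac{z^l}{l+1}.$$
As $a<p$, Lemma \ref{L1.1} gives $v_K(P(\Lambda)-1)\geqslant\eta>b_0$. This
estimate holds for the Kisin module of any stable lattice. Applied to $T'$, it
shows that $P(\Theta)$ is an automorphism of $T'\otimes O_{\Cp}$. So by
\eqref{E1.2} and \eqref{E1.3}, $\min_{t\in T'}v_T(z\Theta t)=\eta+\nu_0$. In
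other words,
\begin{equation}\label{E5.2}
s(H)=e-1-\nu_0 .
\end{equation}

\emph{Reduction modulo $p$.} Identify $H$ with $T'/pT$. Choose bases of $T$ and
$\gM$ adapted to $H$ and to its annihilator in $\gM/p\gM$. Then $X\bmod p$ is
block triangular, and the rows belonging to $H$ are $(X_H,0)$. Proposition
\ref{P3.2} applies to $X_H$, with $b_1=0$. Let $B(Z)$ be the corresponding
series. Then $b:=v(H)=\max\{0,\pol B_1\}$ and $\pol B_l\leqslant lb$. Put
$e^*=v_R(\varepsilon-1)=ep/(p-1)$. Since $b<e^*$, we get
$$\min\{v_R(B(\varepsilon-1)-1),\,e^*\}=e^*-b .$$

The matrix $XC_{g_0}X^{-1}\bmod p$ is block triangular as well. Its $H$-block is
$W=\rho\,g_0(X_H)X_H^{-1}$, where $\rho$ is a matrix over $\F_p$. Therefore
$\sigma W=WB(\varepsilon-1)$. We have
$v_R(W^{-1}-1)=\eta+\nu_p\geqslant\eta-b_0>0$. It follows that
$v_R(B(\varepsilon-1)-1)=\eta+\nu_p$. As $e^*-\eta=e-1$, we obtain
$b=\max\{0,e-1-\nu_p\}$. Together with \eqref{E5.1} and \eqref{E5.2}, this proves
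a) when $pH=0$.

By Lemma \ref{L4.3}, a) then holds whenever $\Gamma_K$ acts trivially on $pH$.

\subsection{The case where $pH$ is wildly ramified}
By induction, $v(pH)=\max\{0,s(H)-e\}$. Let $L$ be the splitting field of $pH$.
Theorem \ref{TB}a) over $L$ gives
\begin{equation}\label{E5.3}
\hat v_L(H)\sim_{\delta_L+1}\hat s(H).
\end{equation}
If $L/K$ is wild, then $\delta_L<\hat v_K(L)=\hat s(H)-1$. So
$\hat v_L(H)=\hat s(H)$, and \eqref{E2.1} gives $v(H)=s(H)=v(pH)+e$.

\subsection{The case where $pH$ is tamely ramified}
Let $L/K$ be tame and non-trivial. Then $s(H)\leqslant e$, and $v(H)\leqslant e$
by \eqref{E5.3}. We must show that both are equal to $e$. For a vector $x$,
write $v(x)$ for the invariant of the module generated by its class. Both $v(x)$
and $s(x)$ satisfy the ultrametric inequality.

The module $pH$ contains a non-trivial irreducible submodule $J$. The lattice
$M^+(J^\vee)$ has a basis $u^{r_i}h_i$, where the $h_i\in J^\vee\otimes k$ are
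eigenvectors and the $r_i\in(0,1)$ are the fractional parts of $p^ir_0$. By
\eqref{E1.4}, $r_i\leqslant b_0$. So the $p$-adic digits $\lfloor pr_i\rfloor$ of
$r_0$ are at most $ea$. Thus $J$ is given by the $(\sum_{i<f}n_ip^i)$-th power of
a fundamental character of level $f$, where $0\leqslant n_i\leqslant ea<p$ and
not all $n_i$ vanish. We may take $f$ such that $e$ divides $p^f-1$.

Let $F_0/\Q_p$ be unramified of degree $f$, and let $F=F_0(\varpi)\subset K$ with
$\varpi^e=p$. Let $\psi:\Gamma_K\to O_F^*$ be the Lubin--Tate character. For
$\iota\in\Gal(F/\Q_p)$ choose integers $a_\iota\in[0,a]$ whose sum, over the
$\iota$ inducing $\sigma^i$ on $F_0$, is $n_i$. Let $\Gamma_K$ act on $V_0=F$ by
$\prod(\iota\psi)^{a_\iota}$. This is a crystalline representation with weights
$a_\iota$. Take the lattice $T_0=O_F$ and the vector $x_0=(p\varpi)^{-1}$. Then
$px_0$ generates a copy of $J$ in $V_0/T_0$.

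We claim that $v(x_0)\geqslant e$ and $s(x_0)\geqslant e$. Indeed,
$\psi(\Gamma_K^{(e)})=1+pO_F$, and $1+py$ acts by $1+p\sum n_iy^{p^i}$ modulo
$p\varpi$. This gives the first inequality. Next, the trace of $\Theta(1)$ to
$F_0\otimes\Cp$ has the components $n_i$, whereas the trace of $\varpi O_F$ lies
in $pO_{F_0}$. So $v_{T_0}(\Theta x_0)\leqslant-2e$. As $v_K(\gD_K)=e-1$, the
second inequality follows.

Let $\Sigma\subset\Gamma_K$ be a complement to wild inertia. Its order is prime to
$p$, so we can average over it. Choose $x_1\in H_1$ with average zero such that
$px_1$ generates $J$. Let $T''\subset V\oplus V_0$ be the stable lattice generated
by $H_2$, $T_0$ and $t=(px_1,px_0)$. It meets $V$ in $H_2$ and $V_0$ in $T_0$. So
$v$ and $s$ of $x_0$ and $x_1$ may be computed with respect to $T''$.

Let $X$ be the matrix attached to $T''$. The map $y\mapsto yX$ on $T''$ is
$\Gamma_K$-invariant modulo the maximal ideal of $A$, because $C_g\equiv1$. The
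vector $t$ has average zero, so $tX$ vanishes modulo this ideal. By \eqref{E1.2}
and Lemma \ref{L1.1}, $s(t/p)<e+b_0-1\leqslant e$. By Subsection \ref{S5.1},
$v(t/p)<e$ as well. Since $x_1=t/p-x_0$, we get $v(x_1)\geqslant e$ and
$s(x_1)\geqslant e$. Theorem \ref{TA} is proved.

\section{Sharpness}\label{S6}

\subsection{The range of Theorem \ref{TA}}
Let $ea\geqslant p$, and let $a'\leqslant a$ be minimal with $ea'\geqslant p$. Put
$b=e-1+ea'/(p-1)$, so that $e<b\leqslant ep/(p-1)$. We construct a crystalline
extension $T$ of $\Z_p$ by $\Z_p(a')$ with $v(T/p)=b$.

If $a'=1$, take the Kummer class of $1+\pi$. Let $a'\geqslant2$. If
$b=ep/(p-1)$, then $\F_p(a')=\F_p(1)$, and we start from the Kummer class of
$\pi$ modulo $p$. Otherwise $(p-1)b$ is prime to $p$, and the equation
$y^p-y=\pi^{-b}$ defines a class in $H^1(K,\F_p(a'))$ with break $b$. In both
cases the class lifts to $\Z_p(a')$, since $\Gamma_K$ has cohomological dimension
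$1$. The resulting extension is ordinary, hence semi-stable \cite{PR}. It is
crystalline because its slopes differ by $a'\geqslant2$.

If \eqref{E0.2} held for $T/pT$, we would have $s(T/T)=b-e>0$, and \eqref{E0.2}
would fail for $T/T=0$.

\subsection{The thresholds in Theorem \ref{TB}}
Let $T=\Z_p[y]/y^{a+1}$, with the action
$g(1+y)^n=(1+y)^{n\chi(g)+\chi_\pi(g)}$, where $\chi_\pi$ is now the
$\Z_p$-valued Kummer cocycle of $\pi$. Then $T[1/p]$ is the $a$-th symmetric
power of the Tate module of a Tate curve, and $\Theta(1)=w\log(1+y)$ with
$w\in\Cp$ independent of $a$. For $a=1$ we have $v(T/p)=ep/(p-1)$. So Theorem
\ref{TB}a) gives $-v_K(w)-v_K(\gD_K)-1=e/(p-1)$.

Let $a=p^m$ and $H=T/T$. Then $v(H)=0$, while
$s(H)\geqslant em+e/(p-1)=e\ell(a)$. So the threshold in Theorem \ref{TB}a)
cannot be lowered for such $a$.

Finally, let $a=p^2-p+1$, and let $H_2$ be the kernel of the map
$$T\to H=\Z_p[\zeta_p]/(\zeta_p-1)^{a+1},\qquad y\mapsto\zeta_p-1 .$$
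The module $H$ splits over $K(\zeta_p,\pi^{1/p})$, so $v(H)\leqslant ep/(p-1)$.
As $\log\zeta_p=0$, the element $p\log(1+y)\in T$ maps to
$p\sum_{n>a}(1-\zeta_p)^n/n$. The term $n=p^2$ dominates this sum, and it is a
unit times $(\zeta_p-1)^a$. So $p\log(1+y)\notin H_2$, and
$$s(H)\geqslant2e+e/(p-1)=e\ell(a)+e/p>v(H).$$
Hence Theorem \ref{TB}b) is false with $\kappa=1$.

\end{document}
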